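# On Determinization of Polynomially Ambiguous Max-Plus Tree Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A max-plus tree automaton need not have a deterministic equivalent, nor an unambiguous one. Whether it has one was known to be decidable for finitely ambiguous automata. We show that both problems are decidable for polynomially ambiguous automata, and that they are EXPTIME-complete. On words, where decidability for this class is due to Kirsten and Lombardy, we show that they are PSPACE-complete.

The method is to let runs play a bounded number of *Jokers*, that is, free jumps to another state. This yields an unambiguous monitor of exponential size against which the automaton can be tested. The same relaxation shows that determinizability of arbitrary mean-payoff automata is decidable, by reduction to the recent theorem of Almagor, Arbel and Sheinvald on finite words.

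## 1 Introduction

**Weighted tree automata.** A max-plus tree automaton is a finite tree automaton with integer weights on its transitions. It maps a tree to the largest total weight of an accepting run. Such automata describe best parses in language processing, and parameters of terms such as their height.

They are classified by the number of accepting runs a tree may have: at most one (*unambiguous*), at most a constant (*finitely ambiguous*), or polynomially many in its size (*polynomially ambiguous*). Each class is strictly more expressive than the previous one [MNSU23].

**Determinization problem.** The *determinization* problem asks whether a given automaton has a bottom-up deterministic equivalent. The *disambiguation* problem asks the same for an unambiguous equivalent.

On words, determinization was solved for unambiguous automata by Mohri [Moh97]. Both problems were then solved for finitely ambiguous automata by Klimann, Lombardy, Mairesse and Prieur [KLMP04], and for polynomially ambiguous ones by Kirsten and Lombardy [KL09]. Almagor, Arbel and Sheinvald recently solved them for all word automata [AAS26a, AAS25], with a primitive recursive bound for determinization [AAS26b]. We know of no matching complexity bounds for the polynomially ambiguous case.

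On trees, the best result we know is that of Paul [Pau17]: both problems are decidable for finitely ambiguous automata. Such automata are finite maxima of unambiguous ones, and polynomially ambiguous automata have no such decomposition. The results on words do not carry over either, as Example 1 suggests. In this paper we settle the polynomially ambiguous case.

**Jokers & monitors.** Our approach resembles the work of Filiot, Jecker, Lhote, Pérez and Raskin on regret determinization [FJL+17]. They first relax their problem with Joker moves, due to Kuperberg and Skrzypczak [KS15], which allow a run to be abandoned and restarted. The relaxed problem either gives a negative answer or yields a monitor of exponential size. The original question is then decided against the monitor. They also prove that an automaton at bounded distance from a deterministic one is itself determinizable.

We use a tree version of this last result, and adapt their Joker moves to mean-payoff automata. Our Jokers are at fixed positions instead of in a game. Every tree is cut into a bounded number of pieces, and a run may restart at each cut. If the automaton can be disambiguated, then the Jokers gain only a bounded amount. Moreover, a nearly optimal run on each piece can then be chosen without looking at its weight. These choices form the monitor.

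**Example 1.** Take a binary symbol $a$, a constant $e$, and states $p,s$ with $p$ final. The transitions $e\to p$, $e\to s$ and $a(s,s)\to s$ have weight $0$. The transitions $a(p,s)\to p$ and $a(s,p)\to p$ have weight $-1$. There is one accepting run per leaf, and the value of a tree is minus the least depth of a leaf.

This automaton is not determinizable. Indeed, $a(e,t)$ has value $-1$ for all $t$, so the runs of a deterministic equivalent would have bounded weights. Yet iterating a fixed context always gives bounded values, since a non-empty context contains a leaf. With a Joker at the root, a run may stay in $s$, and our monitor is the constant $0$. The distance to the monitor is large only on trees in which *all* branches are long.

**Contributions.** We characterize the polynomially ambiguous tree automata that can be disambiguated or determinized (Theorem 1). We deduce that both problems are EXPTIME-complete on trees and PSPACE-complete on words (Theorems 2 and 3). The lower bounds are routine and hold for finitely ambiguous automata, so the problems of [KLMP04, Pau17] have the same complexities. Decidability extends to max-times automata with rational weights (Corollary 10).

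As a second application of Jokers, we show that determinizability of mean-payoff automata is decidable, with no restriction on ambiguity (Theorem 4). This is our only result that relies on [AAS26a, AAS26b].

**Other related works.** Victorious components, and the comparison with a candidate automaton through a limitedness test, come from the work on words [KLMP04, Kir08, KL09]. Reweighting by potentials is standard; see [LM06], and [CL19] for trees, where nodes are also annotated with reachable and co-reachable states. Lemma 4 is a form of the twins criterion [Moh97, BMV10]. The counting in Lemma 8 is the entropy argument for finite-to-one codes in symbolic dynamics [LM95].

Limitedness on finite trees is decidable by Colcombet and Löding [CL10]. To obtain the bound we need, we adapt Bojańczyk's game for words [Boj15]. Over the field of rationals, the two problems are in PSPACE for polynomially ambiguous word automata [JMP24].

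## 2 Preliminaries

**Trees.** Trees are finite terms over a ranked alphabet $A$ of maximal rank $\kappa$. Words are the case $\kappa\le1$.

A *context* is a tree with one leaf replaced by a hole. Its *spine* is the path from the root to the hole, and $c[t]$ is the result of filling the hole with $t$. A context $c$ *occurs* in $c_1[c[t]]$ and is a *factor* of the context $c_1[c[c_2]]$. A *step* is a context whose hole is a child of the root. Every context is uniquely a composition of steps, possibly of none.

**Automata.** An *automaton* $\mathcal N=(Q,A,\Delta,w,F,\nu)$ has a finite set $Q$ of states and a set $\Delta$ of transitions $(q_1,\dots,q_k,a,q)$, where $a$ has rank $k$. We call the $q_i$ the *sources* and $q$ the *target*. It also has weights $w:\Delta\to\mathbb Z$, final states $F\subseteq Q$ and final weights $\nu:F\to\mathbb Z$. Weights are written in binary.

A *run* $\rho$ on a tree or context labels the nodes with states so that every node except the hole carries a transition. Its *weight* $w(\rho)$ is the sum of the weights of these transitions. It *ends in* the state at the root and, on a context, goes *from* the state at the hole. A *loop* is a run on a non-empty context from a state to itself.

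A run on a tree is *accepting* if it ends in some $q\in F$. Its *value* is then $w(\rho)+\nu(q)$. The *language* of $\mathcal N$ is the set of trees with an accepting run. For such a tree, $\mathcal N(t)$ is the largest value of an accepting run, and runs attaining it are *maximal*.

An automaton is *trim* if every state occurs in an accepting run. It is *deterministic* if the sources and the symbol of a transition determine its target. Two automata with the same language are *equivalent* if their functions are equal, and *close* if the difference of their functions is bounded. An automaton is *determinizable* (*disambiguable*) if it is equivalent to a deterministic (unambiguous) one.

**Components.** Draw an edge from each source of a transition to its target. The *components* of an automaton are the strongly connected components of this graph. In a trim automaton, there is a path from $p$ to $q$ if and only if some context has a run from $p$ to $q$.

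**Lemma 1.** *Let $p,q$ be in the same component of a trim polynomially ambiguous automaton. Every context has at most one run from $p$ to $q$.*

*Proof.* Two such runs, followed by a run from $q$ to $p$, give two loops at $p$ on the same context. Iterating it $\ell$ times gives a tree of size $O(\ell)$ with at least $2^\ell$ accepting runs. ∎

**Potentials.** The *potential* $\varphi(q)$ of a state is the supremum of the weights of the runs on trees that end in $q$.

**Lemma 2.** *It is decidable in polynomial time whether the function of a trim automaton is bounded above. If it is, then the weights of all runs on trees and contexts are bounded above, and $\varphi$ is computable in polynomial time.*

*Proof.* For each state, fix a run on a tree ending in it and a run on a context from it to a final state. These complete any run to an accepting one at bounded cost, which proves the claim on weights.

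Let $s$ be the number of states. Let $\varphi_i(q)$ be the largest weight of a run ending in $q$ on a tree whose branches have at most $i$ nodes, or $-\infty$ if there is none. Then $\varphi_{i+1}$ is computed from $\varphi_i$, and for $i\le s+1$ the numbers have polynomially many bits.

If the function is bounded above, no loop has positive weight. Removing loops then shows $\varphi_s=\varphi_{s+1}=\varphi$. Conversely, if $\varphi_s=\varphi_{s+1}$, the sequence is stationary and the function is bounded above. ∎

When $\varphi$ is finite, the *reduced weight* of $\delta=(q_1,\dots,q_k,a,q)$ is
$$\tilde w(\delta)=w(\delta)+\varphi(q_1)+\dots+\varphi(q_k)-\varphi(q)\le 0 .$$
We call $\delta$ *tight* if $\tilde w(\delta)=0$ and *slack* otherwise. The value of an accepting run $\rho$ ending in $q$ is
$$\tilde w(\rho)+\varphi(q)+\nu(q). \tag{1}$$
The automaton is *limited* if, for some $k$, every tree of its language has an accepting run with at most $k$ occurrences of slack transitions.

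**Sufficient conditions for determinizability.** Let $\mathcal U$ be unambiguous with the same language as $\mathcal N$. We write $\mathcal N-\mathcal U$ for the trimmed product in which the weights and final weights of $\mathcal U$ are subtracted from those of $\mathcal N$. It computes $\mathcal N(t)-\mathcal U(t)$. Item (ii) below is the tree version of [FJL+17, Theorem 1].

**Proposition 3.** *Suppose that the function of $\mathcal N-\mathcal U$ is bounded above.*

*(i) $\mathcal N$ and $\mathcal U$ are close if and only if $\mathcal N-\mathcal U$ is limited.*

*(ii) If they are close, then $\mathcal N$ is disambiguable. If moreover $\mathcal U$ is deterministic, then $\mathcal N$ is determinizable.*

*Proof.* Item (i) follows from (1), since there are finitely many slack transitions and each has negative reduced weight.

For (ii), equation (1) gives an $r$ such that all maximal runs of $\mathcal N-\mathcal U$ have reduced weight at least $-r$. For a tree $t$ and a state $e$ of $\mathcal N-\mathcal U$, let $x_t(e)$ be the largest reduced weight of a run on $t$ ending in $e$. Replace it by $-\infty$ if it is below $-r$ or if there is no such run.

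Reduced weights are non-positive. Hence there are finitely many vectors $x_t$, and $x_{a(t_1,\dots,t_k)}$ is determined by $a$ and the $x_{t_i}$. These vectors are therefore the states of a deterministic automaton. Give its transitions weight $0$. Give $x$ the final weight $\max_e(x(e)+\varphi(e)+\nu(e))$, taken over final $e$, whenever this is finite. This automaton computes $\mathcal N(t)-\mathcal U(t)$. Its product with $\mathcal U$, with weights added, is the required automaton. ∎

The *pair automaton* of $\mathcal U$ is the product of $\mathcal U$ with itself, weighted by the difference of the two weights. All its states are final, with final weight $0$. We say that $\mathcal U$ has *bounded delay* if the function of its pair automaton is bounded above.

**Lemma 4.** *Let $\mathcal U$ be trim and unambiguous. If it is close to a deterministic automaton, then it has bounded delay. If it has bounded delay, then it is determinizable.*

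*Proof.* Let $\mathcal D$ be deterministic and close to $\mathcal U$. For each state $u$, fix a context $c_u$ with a run from $u$ to a final state. Let $\rho$ be a run on $t$ ending in $u$. By unambiguity, $w(\rho)$ is within a constant of $\mathcal U(c_u[t])$. It is thus within a constant of $\mathcal D(c_u[t])$, and so of the weight of the run of $\mathcal D$ on $t$. The latter does not depend on $\rho$, so the delay is bounded.

Now suppose that the delay is bounded. By symmetry, all loops of the trimmed pair automaton have weight $0$. So the weight difference of two runs on the same tree takes finitely many values.

For a tree $t$ that has a run, let $v_t(u)$ be the largest weight of a run on $t$ ending in $u$. There are finitely many vectors $\bar v_t=v_t-\max v_t$. For $t=a(t_1,\dots,t_k)$, both $\bar v_t$ and $\max v_t-\sum_i\max v_{t_i}$ are determined by $a$ and the $\bar v_{t_i}$. This defines the transitions and weights of a deterministic equivalent, whose final weights are $\max_u(\bar v(u)+\nu(u))$ over final $u$. ∎

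## 3 Deciding determinizability on trees

In this section $\mathcal N=(Q,A,\Delta,w,F,\nu)$ is polynomially ambiguous. We may assume that it is trim, that its language $L$ is non-empty, and that every symbol occurs in a transition. We first build the monitor, then prove that it is complete, and finally study the complexity.

### 3.1 The Joker automaton

**Types.** Let $x$ be a node of $t\in L$. Let $R$ be the set of states in which some run on the subtree at $x$ ends. Let $C$ be the set of states from which the context above $x$ has a run to a final state. The *type* of $x$ is $(R,C)$. The states used at $x$ by accepting runs are exactly those of $R\cap C$.

Types are computed by an unweighted automaton $\mathcal T$. It has the transition $((R_1,C_1),\dots,(R_k,C_k),a,(R,C))$ when
$$R=\{q \mid (q_1,\dots,q_k,a,q)\in\Delta,\ q_j\in R_j \text{ for all } j\}$$
and, for every $i$,
$$C_i=\{q_i \mid (q_1,\dots,q_k,a,q)\in\Delta,\ q\in C,\ q_j\in R_j\text{ for all } j\ne i\}.$$
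Its final states are the pairs $(R,F)$ with $R\cap F\neq\varnothing$. The sets $R$ are determined bottom-up, and the sets $C$ are then determined top-down. So $\mathcal T$ has language $L$, and its only accepting run on $t$ labels each node with its type.

We trim $\mathcal T$ and let $\hat{\mathcal N}$ be the trimmed product of $\mathcal N$ and $\mathcal T$. Its states are the pairs $(q,(R,C))$ with $q\in R\cap C$. Its accepting runs are in bijection with those of $\mathcal N$, so Lemma 1 applies to it.

A *typed context* is a context together with a run of $\mathcal T$. A *lift* of it is a run of $\hat{\mathcal N}$ that projects to this run. When we say that a typed context occurs in $t\in L$, we require the types to agree.

Since $\mathcal T$ is trim, every typed context $c$ occurs in some $t\in L$, and therefore has a lift. Let $m(c)$ be the largest weight of a lift of $c$.

**Lemma 5.** *(i) If a typed context occurs in $t\in L$, each of its lifts extends to an accepting run on $t$.*

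*(ii) The pairs of states connected by the lifts of a typed step depend only on the transition of $\mathcal T$ at its root and on the position of the hole.*

*Proof.* For (i), the state at the hole belongs to the set $R$ of its type, and the state at the root belongs to the set $C$ of its type. For (ii), if a sibling of the hole has type $\theta$, then every state $(q,\theta)$ of $\hat{\mathcal N}$ is reached on the subtree at that sibling. ∎

**Victorious components.** Every component $K$ of $\hat{\mathcal N}$ projects into a component $\Theta$ of $\mathcal T$. We say that $K$ is *above* $\Theta$. A *$\Theta$-context* is a typed context whose hole and root have types in $\Theta$. A *$K$-lift* is a lift whose states at the hole and the root, and hence on the whole spine, are in $K$.

A component $K$ above $\Theta$ is *victorious* if:

- **(V1)** every $\Theta$-context has a $K$-lift;
- **(V2)** there is a constant $b$ such that $w(\rho)\ge m(c)-b$ for every $K$-lift $\rho$ of every $\Theta$-context $c$.

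**Cutting a tree.** Let $t\in L$. The *heir* of a node is its leftmost child, if any, whose type is in the same component of $\mathcal T$ as its own.

Start at the root and follow heirs until reaching a node without an heir. Call this node a *joint*. The typed context rooted at the starting node, with its hole at the joint, is a *segment*; it may be empty. Then repeat the process from each child of the joint.

Every segment is a $\Theta$-context for some $\Theta$. Every node of $t$ is either a joint or a non-hole node of exactly one segment. Passing from a joint to a child changes the component, so the depth of the recursion is at most the number of components of $\mathcal T$. Hence *the number of joints and segments is bounded independently of $t$*. Put
$$m(t)=\sum_{c\text{ segment of }t} m(c).$$
This is the best weight obtainable when a Joker is played at every joint.

**The monitor.** Suppose that there is a victorious component above every $\Theta$, and choose one, $K_\Theta$. Fix a total order on $Q\times Q$. The *selected lift* of a $\Theta$-context is its $K_\Theta$-lift with the least pair of end states. It exists by (V1) and is unique by Lemma 1.

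The *Joker automaton* $\mathcal J$ adds up the weights of the selected lifts of the segments. It works as follows.

- At each node it guesses the type, a state of $\hat{\mathcal N}$ of that type, and whether the node is on the spine of a segment. The last bit is determined from the root downwards by the types, and is checked locally.
- At a node that is not a joint, it follows a transition of $\hat{\mathcal N}$ and pays its weight. On a spine it stays in $K_\Theta$.
- At a joint it plays a Joker. It checks only the transition of $\mathcal T$, pays $0$, and starts a new lift in a state of $K_\Theta$.
- On a spine it also stores the state chosen at the hole, and the set $M\subseteq Q\times Q$ of pairs of end states of all $K_\Theta$-lifts of the part of the segment read so far. By Lemma 5(ii), $M$ can be updated deterministically.
- At the root of a segment it checks that the end states of the guessed lift form the least pair of $M$.

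It accepts, with final weight $0$, when the root of the tree has a final type and passes the last check. We trim $\mathcal J$.

**Lemma 6.** *The automaton $\mathcal J$ is unambiguous, has language $L$, and has exponential size. The difference $m(t)-\mathcal J(t)$ is bounded, and $\mathcal N(t)-\mathcal J(t)$ is bounded above.*

*Proof.* In an accepting run all guesses are forced, and on a tree of $L$ the correct guesses succeed. A state consists of $O(|Q|^2)$ bits and a transition involves at most $\kappa+1$ states, which gives the size.

By (V2), each of the boundedly many segments contributes a bounded amount to $m(t)-\mathcal J(t)$. Finally, an accepting run of $\hat{\mathcal N}$ consists of lifts of the segments and of one transition per joint. So $\mathcal N(t)-m(t)$ is bounded above. ∎

### 3.2 Completeness for determinization

**Theorem 1.** *A polynomially ambiguous automaton $\mathcal N$ is disambiguable if and only if*

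*(a) there is a victorious component above every component of $\mathcal T$, and*

*(b) $\mathcal N-\mathcal J$ is limited.*

*It is determinizable if and only if, in addition,*

*(c) $\mathcal J$ has bounded delay.*

*This holds whichever victorious components are chosen to define $\mathcal J$.*

We first show that a maximal run cannot fall far behind on any context. This is a two-sided form of the $B$-boundedness of [FJL+17].

**Lemma 7.** *If $\mathcal N$ is disambiguable, there is a constant $B$ with the following property. For every $t\in L$, every maximal run $\rho$ of $\hat{\mathcal N}$ on $t$, and every occurrence of a typed context $c$ in $t$, we have $w(\rho|_c)\ge m(c)-B$.*

*Proof.* Let $\mathcal U$ be an unambiguous equivalent of $\mathcal N$. The function of $\hat{\mathcal N}-\mathcal U$ is $0$. By Lemma 2, some $b\geq 0$ bounds from above its final weights and the weights of all its runs on trees and contexts.

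Let $\pi$ be the accepting run of $\mathcal U$ on $t$. The value of $(\rho,\pi)$ is $0$. It is the sum of the weight below $c$, the weight on $c$, the weight above $c$, and a final weight. Hence
$$w(\rho|_c)-w(\pi|_c)\ge-3b .$$
Any lift $\rho'$ of $c$ extends to an accepting run on $t$ by Lemma 5(i). So $(\rho',\pi|_c)$ is a run of the trimmed product, and $w(\rho')-w(\pi|_c)\le b$. Take $B=4b$. ∎

The next lemma passes from the existence of nearly optimal lifts to a component in which *all* lifts are nearly optimal. This is what allows the monitor to choose lifts without comparing weights.

**Lemma 8.** *If $\mathcal N$ is disambiguable, there is a victorious component above every component $\Theta$ of $\mathcal T$.*

*Proof.* Take $B$ from Lemma 7. Call a lift $\rho$ of $c$ *good* if $w(\rho|_{c'})\ge m(c')-B$ for every factor $c'$ of $c$. The restrictions of maximal runs to contexts are good.

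*First step: there is a $K$ above $\Theta$ such that every $\Theta$-context has a good $K$-lift.*

Suppose not. For each $K$ above $\Theta$, pick a $\Theta$-context $c_K$ without a good $K$-lift. Since $\Theta$ is strongly connected, some $\Theta$-context $c$ has all the $c_K$ as factors and has the same type at both ends.

Let $z$ be the number of components of $\hat{\mathcal N}$. Take $t\in L$ in which the $z$-fold composition of $c$ occurs. Along its spine, a maximal run on $t$ changes component fewer than $z$ times. It therefore stays in a single $K$ along the spine of one copy of $c$. Its restriction to $c_K$ is a good $K$-lift, a contradiction.

This $K$ satisfies (V1).

*Second step: every $K$-lift is good.*

Suppose that a $K$-lift $\rho$ is not good. Its context is then non-empty. Choose a finite set $S$ of typed steps that contains the steps underlying $\rho$ and makes the following finite multigraph $G$ strongly connected. The vertices of $G$ are the states of $K$, and its edges are *all* the $K$-lifts of steps of $S$. Note that $\rho$ is a path of $G$.

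Group the paths of length $\ell$ in $G$ according to the typed context they lift. By Lemma 1, each group has at most $|Q|^2$ elements. By the first step, each group contains a good path, and a good path does not have $\rho$ as a factor. So, for every $\ell$, at least a fraction $1/|Q|^2$ of the paths of length $\ell$ avoid $\rho$.

Let $\lambda$ be the Perron eigenvalue of the adjacency matrix of $G$, and $\xi$ a positive right eigenvector. Consider the random walk that starts at a uniformly chosen vertex and takes each edge from $p$ to $q$ with probability $\xi(q)/(\lambda\,\xi(p))$. Every path of length $\ell$ has probability within constant factors of $\lambda^{-\ell}$.

Hence the probability of avoiding $\rho$ for $\ell$ steps is bounded below by a positive constant. But $G$ is finite and strongly connected, and every edge has positive probability, so the walk almost surely traverses $\rho$. This is a contradiction.

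Thus (V2) holds with $b=B$. ∎

*Proof of Theorem 1.* If (a) and (b) hold, then $\mathcal N$ is close to $\mathcal J$ and disambiguable, by Lemma 6 and Proposition 3. If (c) also holds, then $\mathcal J$ has a deterministic equivalent by Lemma 4. This automaton is close to $\mathcal N$, so $\mathcal N$ is determinizable by Proposition 3(ii).

Conversely, let $\mathcal N$ be disambiguable. Lemma 8 gives (a). Applying Lemma 7 to each of the boundedly many segments of $t$ shows that $\mathcal N(t)-m(t)$ is bounded below. By Lemma 6, $\mathcal N$ and $\mathcal J$ are close, and Proposition 3(i) gives (b). If $\mathcal N$ is determinizable, then $\mathcal J$ is close to a deterministic automaton, and Lemma 4 gives (c). ∎

### 3.3 Upper bound

**Theorem 2.** *For polynomially ambiguous automata, the determinization and disambiguation problems are in EXPTIME. On words they are in PSPACE.*

Condition (b) needs care, because a general limitedness test on the exponentially large automaton $\mathcal N-\mathcal J$ would be too expensive. However, once the run of $\mathcal J$ is fixed, only $|Q|$ states are possible at each node. Appendix A uses this to prove the following.

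**Proposition 9.** *Given that (a) holds, one can decide whether $\mathcal N-\mathcal J$ is limited in time exponential in the size of $\mathcal N$. On words, polynomial space suffices, provided that the final states and transitions of $\mathcal J$, and the tight and slack transitions of $\mathcal N-\mathcal J$, can be recognized in polynomial space.*

*Proof of Theorem 2.* We test the conditions of Theorem 1. The automata $\mathcal T$ and $\hat{\mathcal N}$, and their components, are computable in exponential time. Consider a component $K$ above $\Theta$.

To test (V1), use the graph of pairs $(\theta,X)$, where $\theta\in\Theta$ and $X$ is a set of states of $K$ of type $\theta$. A typed step within $\Theta$ sends $X$ to the set of states reached from $X$ by its $K$-lifts. By Lemma 5(ii), the edges can be read off the transitions of $\mathcal T$. Condition (V1) fails exactly when an empty set is reachable from some $(\theta,X)$ in which $X$ consists of all states of $K$ of type $\theta$.

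To test (V2), treat the hole as a new constant. Build an automaton that reads a context and guesses a run of $\mathcal T$ with both ends in $\Theta$, a $K$-lift $\rho$ and an arbitrary lift $\rho'$. It outputs $w(\rho')-w(\rho)$. Its states consist of a type, two states of $Q$, and a bit recording whether the hole is below. Condition (V2) says that its function is bounded above, which Lemma 2 decides.

If (a) holds, let $K_\Theta$ be the victorious component above $\Theta$ containing the least state in some fixed order. Build $\mathcal J$ and $\mathcal N-\mathcal J$, and compute the potentials. Then (b) is decided by Proposition 9 and (c) by Lemma 2. All of this takes exponential time.

On words, the automata above are graphs whose vertices have polynomially many bits, and we do not store them. Trimming, membership in a component and (V1) are reachability questions. A trim word automaton is bounded above exactly when it has no simple cycle of positive weight. In that case potentials are attained by simple paths.

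Paths and cycles of exponential length can be guessed in polynomial space together with their weights. By Savitch's theorem, each of these tests, and the computation of a potential by binary search, takes polynomial space. The subroutines are nested to constant depth. So (a) and (c) are decidable in polynomial space, and the proviso of Proposition 9 is met. ∎

Apart from the complexity estimates, nothing above or in Appendix A uses that the weights are integers. The proofs hold for weights in any subgroup of $\mathbb R$, and the algorithm only adds, subtracts and compares weights. Taking logarithms of positive rationals gives the following.

**Corollary 10.** *Determinization and disambiguation are decidable for polynomially ambiguous tree automata over $(\mathbb Q_{\ge0},\max,\times)$.*

### 3.4 Lower bound

**Theorem 3.** *Both problems are EXPTIME-hard on trees and PSPACE-hard on words, even for disjoint unions of deterministic automata.*

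*Proof.* Deciding whether given complete deterministic automata $\mathcal D_1,\dots,\mathcal D_n$ accept a common input is PSPACE-hard on words [Koz77] and EXPTIME-hard on trees [Vea97]. We reduce from the complement of this problem.

Add unary symbols $\#,a,b$, and consider the trees $v(\#(t))$, where $v\in\{a,b\}^*$ and $t$ is over the original alphabet. Let $\mathcal N$ be the union of $n+2$ deterministic automata on such trees. For $i\le n$, the $i$-th accepts when $\mathcal D_i$ rejects $t$, with value $|v|$. The last two always accept, with values $|v|_a$ and $|v|_b$.

If no $t$ is accepted by all the $\mathcal D_i$, then $\mathcal N$ computes $|v|$ and is determinizable.

Otherwise fix such a $t$. The value of $v(\#(t))$ is $\max(|v|_a,|v|_b)$. Suppose that $\mathcal N$ has an unambiguous equivalent. For large $\ell$, its accepting run for $v=a^\ell b^\ell$ contains a loop on $a^i$ and a loop on $b^j$, with $i,j\ge1$. Repeating one loop at a time shows that their weights are $i$ and $j$. Repeating both gives the value $\ell+i+j$ instead of $\ell+\max(i,j)$. So $\mathcal N$ is not disambiguable. ∎

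## 4 Deciding determinizability of mean-payoff automata

A *mean-payoff automaton* $\mathcal A=(Q,I,\Sigma,\Delta,w)$ reads infinite words [CDH10]. It has a non-empty set $I$ of initial states and rational weights, and every state has a transition on every letter. The value of a run is the limit inferior of the average weights of its prefixes. The value of a word is the supremum of the values of its runs from $I$.

We call $\mathcal A$ *determinizable* if a deterministic mean-payoff automaton defines the same function. Everything below also holds with the limit superior.

**Theorem 4.** *Determinizability of mean-payoff automata is decidable, in primitive recursive time.*

We reduce the problem to the following result. It is stated in the cited papers for min-plus automata, which amounts to negating the weights. As noted in [AAS26b], initial and final weights make no difference.

**Proposition 11** (From [AAS26a, AAS26b]). *Determinizability of max-plus automata with integer weights on finite words is decidable, in primitive recursive time.*

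After scaling, we may assume that $\mathcal A$ has integer weights. Rational weights in a deterministic automaton do not help to compute an integer-valued function on finite words, since the fractional part of the running sum can be kept in the state.

**Adding Jokers.** Consider the subset automaton of $\mathcal A$, whose states are the sets $S\subseteq Q$ reachable from $I$. Write $Sa$ for the successor of $S$ on $a$.

We define a max-plus automaton $\mathcal A^J$ on finite words. Its states are the pairs $(q,S)$ with $q\in S$. All are final, those with $S=I$ are initial, and initial and final weights are $0$. Its transitions from $(q,S)$ on $a$ are as follows.

- If $Sa$ is in the same component as $S$, it goes to $(q',Sa)$ with weight $w(q,a,q')$, for every $(q,a,q')\in\Delta$.
- Otherwise it plays a Joker: it goes to every $(q',Sa)$ with $q'\in Sa$, with weight $0$.

This automaton accepts all finite words, and each run plays fewer than $2^{|Q|}$ Jokers. Theorem 4 follows from Proposition 11 and the next statement. Its proof uses a reweighting similar to that of the constant-function test in [BHMS23].

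**Proposition 12.** *The mean-payoff automaton $\mathcal A$ is determinizable if and only if $\mathcal A^J$ is determinizable on finite words.*

*Proof.* Let $\mathcal D$ be a deterministic equivalent of $\mathcal A^J$, and let $\alpha$ be an infinite word. The running sums of any run of $\mathcal A^J$ on $\alpha$ exceed those of $\mathcal D$ by at most a constant.

By (1), there is an $r$ such that every prefix of $\alpha$ has a run of $\mathcal A^J-\mathcal D$ of reduced weight at least $-r$. Prefixes of such runs have the same property. By König's lemma, some run of $\mathcal A^J$ on $\alpha$ has running sums within a constant of those of $\mathcal D$. So $\mathcal A^J$ and $\mathcal D$ give $\alpha$ the same mean-payoff value.

Every run of $\mathcal A$ gives a run of $\mathcal A^J$ with finitely many weights changed. Conversely, after its last Joker, a run of $\mathcal A^J$ follows $\mathcal A$ from a state that $\mathcal A$ can reach on the same prefix. Hence $\mathcal A$ gives $\alpha$ that same value, and $\mathcal D$ determinizes $\mathcal A$.

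For the other direction, let $\mathcal D$ be a deterministic mean-payoff equivalent of $\mathcal A$. Take its product with the subset automaton and keep the reachable part. Each state $d$ now determines the set $S(d)$ reached by $\mathcal A$ on any word leading to $d$.

Fix a component $\Theta$ of the subset automaton. Restrict $\mathcal D$ to the states $d$ with $S(d)\in\Theta$, and choose a bottom strongly connected component $\Lambda_\Theta$ of this restriction. It is closed under the letters that keep $S(d)$ in $\Theta$. So for every $S\in\Theta$ it contains a state $d_S$ with $S(d_S)=S$.

For a word $u$ that keeps $S$ in $\Theta$, let $m_S(u)$ be the largest weight of a path of $\mathcal A$ on $u$ starting in $S$. We claim that $m_S(u)$ is within a constant of the weight of $\mathcal D$ on $u$ from $d_S$.

Consider the product graph on the pairs $(q,d)$ with $d\in\Lambda_\Theta$ and $q\in S(d)$, weighted by the weight in $\mathcal A$ minus that in $\mathcal D$. Each of these pairs is reached by the two automata on a common word. A positive cycle would thus give an ultimately periodic word on which $\mathcal A$ exceeds $\mathcal D$, so there is none. Using as potential the largest weight of a path ending in a vertex, we get non-positive reduced weights. This proves the upper bound in the claim.

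For the lower bound, it suffices to find a path on $u$ of reduced weight $0$ from some $(q,d_S)$. Suppose there is none. Choose $x$ leading $\mathcal D$ to $d_S$, and $v$ such that $uv$ returns to $d_S$. On $x(uv)^\omega$, every run of $\mathcal A$ starts each copy of $u$ in $S$. It therefore loses at least a fixed positive amount of reduced weight per copy. So $\mathcal A$ is strictly below $\mathcal D$ on this word, a contradiction. The claim follows.

Let $\mathcal D'$ start in $d_I$ and follow $\mathcal D$ inside each $\Lambda_\Theta$. When a letter leads to a subset $S'$ in a new component, it jumps to $d_{S'}$ with weight $0$. The value of a finite word in $\mathcal A^J$ is a sum of at most $2^{|Q|}$ terms $m_S(u)$, one for each stretch between Jokers. By the claim, $\mathcal A^J$ is close to $\mathcal D'$. It is therefore determinizable by Proposition 3(ii). ∎

## 5 Further research directions

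Our results on trees do not cover automata of exponential ambiguity. Polynomial ambiguity enters through Lemma 1, which is needed to select lifts and in the second step of Lemma 8.

We have not determined the worst-case size of a smallest deterministic equivalent. The monitor is singly exponential, but the exact correction of Proposition 3 may be larger.

For mean-payoff automata, Proposition 12 transfers any improved bound for finite words, at the cost of one exponential. We do not know whether that cost can be avoided.

## A Proof of Proposition 9

Write $\mathcal E=\mathcal N-\mathcal J$. Its transitions are pairs $(\delta,\tau)$ of a transition of $\mathcal N$ and a transition of $\mathcal J$. All its accepting runs on a tree project to the same run of $\mathcal J$.

**Counting along branches.** We first replace the total number of slack transitions by a count along branches. Let $P=Q\times\{0,1\}$, and call the second coordinate a *flag*.

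A *move over $\tau$* consists of a transition $(\delta,\tau)$ of $\mathcal E$, say with $\delta=(q_1,\dots,q_k,a,q)$, and of flags $b_1,\dots,b_k,b$. Its sources are the $(q_i,b_i)$ and its target is $(q,b)$. There are two kinds of moves:

- a *free* move requires that $(\delta,\tau)$ is tight and that $b_1+\dots+b_k\le b$;
- a *paid* move requires that all flags are $1$.

There are at most $(\kappa+3)|\Delta|$ moves over each $\tau$.

A *flagged run* over a run $\pi$ of $\mathcal J$ assigns to each node a move over the transition of $\pi$ there. The sources of this move must be the targets of the moves at the children. The flagged run is *accepting* if $\pi$ is accepting and the target at the root is in $F\times\{1\}$.

**Lemma 13.** *$\mathcal E$ is limited if and only if, for some $h$, over every accepting run of $\mathcal J$ there is an accepting flagged run with at most $h$ paid moves on each branch.*

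*Proof.* Take an accepting run of $\mathcal E$ with at most $n$ slack nodes. Use paid moves at the slack nodes, and at the nodes with at least two children whose subtrees contain slack nodes. These are at most $2n$ nodes. Give flag $1$ to the root and to the children of paid nodes. At any other node, give flag $1$ only to the child, if any, whose subtree contains a slack node. The moves at these other nodes are free.

Conversely, the nodes with flag $1$ in an accepting flagged run form a tree that branches only at paid moves. If each branch has at most $h$ paid moves, there are at most $1+\kappa+\dots+\kappa^{h-1}$ in total. Every slack node carries a paid move. ∎

**The game.** Positions are pairs $(u,X)$, where $u$ is a state of $\mathcal J$ and $X\subseteq P$. Adam picks a final state $u$, and the play starts in $(u,F\times\{1\})$. In position $(u,X)$, Adam picks a transition $\tau=(u_1,\dots,u_k,a,u)$ of $\mathcal J$. Call a move *available* if it is over $\tau$ and its target is in $X$. The round then proceeds as follows.

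1. If no move is available, Adam wins. Otherwise, if $k=0$, Eve wins.
2. Adam assigns a direction in $\{1,\dots,k\}$ to each available move.
3. Eve picks a direction $i$ and a non-empty set $Y$ of available moves with that direction.
4. The next position is $(u_i,X')$, where $X'$ is the set of $i$-th sources of the moves in $Y$.

A *thread* picks one move from $Y$ in each round, starting from the first. The target of each move must be the source, in the chosen direction, of the previous move. Eve wins an infinite play if no thread has infinitely many paid moves.

Adam's condition is recognized by a non-deterministic Büchi automaton with $O(|Q|)$ states, which guesses a thread. It has an equivalent deterministic parity automaton with $2^{O(|Q|\log|Q|)}$ states and $O(|Q|)$ priorities [Pit07]. The product with the arena is a parity game of exponential size.

Parity games of size $s$ with $d$ priorities are positionally determined and solvable in time $s^{O(d)}$ [Zie98]. So our game is solvable in exponential time, and one of the players has a finite-memory winning strategy. The next lemma therefore proves Proposition 9 for trees.

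**Lemma 14.** *Eve wins the game if and only if $\mathcal E$ is limited.*

*Proof.* Suppose that Eve has a finite-memory winning strategy. Let $z$ be the number of triples made of a position, a memory state and an element of $P$. In a play consistent with the strategy, no finite thread has more than $z$ paid moves. Otherwise two of them would have the same position, memory state and target. Adam could then repeat the rounds between them forever and win.

Fix an accepting run $\pi$ of $\mathcal J$. For a node $x$ and $p\in P$, consider the flagged runs over $\pi$ on the subtree at $x$ whose root move has target $p$. Let $h_x(p)$ be the minimum, over these runs, of the largest number of paid moves on a branch. It is $\infty$ if there is no such run.

Let Adam play $\pi$ from the root, directing each available move to a child where its source has the largest value of $h$. If a move at $x$ with target $p$ is directed to the child $y$, with source $p'$ there, then
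$$h_x(p)\le h_y(p')+\begin{cases}1&\text{if the move is paid,}\\0&\text{otherwise.}\end{cases}$$
The play is finite and Eve wins it. So it ends at a leaf $y$ with $h_y(p')\le1$ for some $p'\in X$. By construction, $p'$ is reached by a thread from some $p\in F\times\{1\}$. Hence $h_{\mathrm{root}}(p)\le z+1$, and $\mathcal E$ is limited by Lemma 13.

Conversely, let $h$ be as in Lemma 13, and suppose that Adam has a winning strategy. Let Eve keep a counter $n(p)$ for each $p\in X$, initially $0$. The *score* of an available move is the counter of its target, plus $1$ if the move is paid.

For each direction $i$, define a set $Y_i$ as follows. For each $p'\in P$, consider the available moves with direction $i$, with $i$-th source $p'$, and with score at most $h$. If there are any, keep one of least score. That score becomes the counter of $p'$ if direction $i$ is chosen.

Consider all plays in which Adam follows his strategy and Eve picks some $i$ with $Y_i\neq\varnothing$ and plays $Y_i$. Their threads have at most $h$ paid moves. Since Adam wins, all these plays are finite. By König's lemma they form a finite tree, which is the top part of an accepting run of $\mathcal J$. Complete it to a run $\pi$ by attaching arbitrary runs in the directions with $Y_i=\varnothing$. This is possible because $\mathcal J$ is trim.

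Take an accepting flagged run over $\pi$ with at most $h$ paid moves per branch. From the root, follow the directions that Adam assigns to its moves. By induction, the target of the current move is in $X$, and its counter is at most the number of paid moves already passed. The move is therefore available and has score at most $h$, so the set $Y_i$ for its direction is non-empty. We thus follow one of the plays above down to a leaf where a move is available. Eve wins this play, a contradiction. ∎

**The case of words.** A *distance automaton* is a word automaton with costs in $\{0,1\}$ that maps a word to the least cost of an accepting run. Whether this function is bounded on the accepted words is decidable in polynomial space [LP04]. We reduce to this problem.

By the proviso of Proposition 9, a non-deterministic machine $Z$ can do the following in space polynomial in the size of $\mathcal N$. It guesses an accepting run of $\mathcal J$, one transition $\tau$ at a time, from the leaf to the root. For each $\tau$, it outputs the list of all $\delta$ such that $(\delta,\tau)$ is a transition of $\mathcal E$. Each is marked as tight or slack, and the list ends with a separator.

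Encode a computation of $Z$ as the sequence of its configurations, padded to equal length, each with the letter it outputs, if any. The words that do not encode accepting computations are recognized by a non-deterministic automaton of polynomial size, which guesses a local error [MS72]. Give all its transitions cost $0$.

A second automaton of polynomial size looks only at the output letters. It picks one transition from each list, checks that these form an accepting run of $\mathcal N$, and pays $1$ for each one marked slack.

The union of the two is a distance automaton computable in polynomial time. On a word that does not encode an accepting computation, its value is $0$. On the encoding of a computation that guesses the run $\pi$, its value is the least number of slack transitions in an accepting run of $\mathcal E$ over $\pi$. Every accepting run of $\mathcal J$ is guessed by some computation. So the function is bounded if and only if $\mathcal E$ is limited. This completes the proof of Proposition 9. ∎
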